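\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\floor}[1]{{\lfloor #1\rfloor}}
\newcommand{\ceil}[1]{{\lceil #1\rceil}}
\newcommand{\ray}[1]{{\overrightarrow{#1}}}
\newcommand{\CH}{\mathrm{CH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Simple Proof of the Reflexivity Bound for Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em reflexivity} $\rho(S)$ of a planar point set $S$ is the least
number of reflex vertices of a simple polygon with vertex set $S$.
Arkin, Fekete, Hurtado, Mitchell, Noy, Sacrist\'an and Sethia proved
the tight bound $\rho(S)\leq\ceil{n_I/2}$, where $n_I$ counts the
points interior to the convex hull. We give a simpler proof, in which
one cuts off a fan of triangles and applies induction to what is left.
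The proof allows collinear points and lets one hull edge be
prescribed. As an application, we show that $n$ points in general
position have reflexivity less than $2n/5$; the best earlier bound
known to us is $5n/12+O(1)$.
\end{abstract}

\section{Introduction}

How many reflex vertices are needed in a simple polygon through a
given set $S$ of $n$ points in the plane? A simple polygon with vertex
set $S$ is a {\em polygonalization} of $S$, and a vertex is
{\em reflex} if its interior angle exceeds $\pi$. The least number of
reflex vertices in a polygonalization is the {\em reflexivity}
$\rho(S)$. We write $\rho(n)$ for its maximum over sets of $n$ points
in general position (no three on a line).

Only the $n_I$ points interior to the convex hull can be reflex. The
main combinatorial theorem of Arkin et al.~\cite[Theorem~3.1]{afhmnss}
says that half of them, rounded up, always suffice. The purpose of
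this note is to prove that theorem more simply.

\paragraph{Motivation.}
The proof in~\cite{afhmnss} starts from the convex hull and repeatedly
modifies it. Each step selects two points $p,q$, shoots a ray through
them to find an edge of the current polygon, and replaces that edge by
a chain that is pulled taut around further points. The edge may itself
belong to an earlier chain. Correctness depends on two invariants,
whose verification is left to the reader: the polygon stays simple,
and the unused points stay in a convex subpolygon cut off by a
diagonal.

We select $p$ and $q$ in the same way, but make $q$ the last vertex of
a fan of triangles about $p$. Then $q$ is convex because it is a corner
of a single triangle. The fan is never modified, and it meets the
convex hull of the remaining problem in one segment. So there is no
edge to find, no taut chain to construct, and no partial polygon whose
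shape has to be tracked.

\paragraph{Related Work.}
Reflexivity was introduced in~\cite{afhmnss}, where it is shown that
$\floor{n/4}\leq\rho(n)\leq\ceil{n/2}$ and conjectured that $\rho(n)$
grows like $n/4$. Ackerman, Aichholzer and Keszegh~\cite{aak} lowered
the upper bound to $3n/7+O(1)$, and to $5n/12+O(1)$ with the help of
a computer search through order types. They prescribe a hull edge so
that polygonalizations of subsets can be joined, and we borrow this
device for our induction. Their bounds in terms of $n$ do not imply
the bound in terms of $n_I$. Our proofs use no result of either paper.

\paragraph{Summary of Main Results.}
\begin{itemize}
\item We give a short proof that $\rho(S)\leq\ceil{n_I/2}$, with no
  assumption of general position (Theorem~\ref{thm:main}). For
  completeness we include the example from~\cite{afhmnss} showing that
  this is tight (Lemma~\ref{lem:lower}).
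\item From this theorem and the same way of cutting a point set, we
  deduce that $\rho(n)\leq\floor{(2n-1)/5}$
  (Corollary~\ref{cor:n}).
\end{itemize}

\section{Preliminaries}

Let $S$ be a set of $n$ points, not all on a line, and let $\CH(S)$ be
its convex hull. The $h$ points of $S$ on the boundary of $\CH(S)$ are
its {\em boundary points}, and the other $n_I=n-h$ are its
{\em interior points}. A {\em hull edge} joins two consecutive
boundary points. Polygons are closed regions. As in~\cite{afhmnss}, a
vertex with angle at most $\pi$ is called {\em convex}. A boundary
point is convex in any polygon contained in $\CH(S)$ that has it as a
vertex.

If two simple polygons intersect exactly in a common edge, we may
{\em glue} them by erasing that edge. The result is a simple polygon,
and only the angles at the two ends of the edge change.

Suppose that a ray turning about $p$ through less than a full turn
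meets $x_0,\ldots,x_k$ one after another, turning by less than $\pi$
from each to the next. Then the triangles $px_{i-1}x_i$ form a simple
polygon $(p,x_0,\ldots,x_k)$, which we call a {\em fan}. Its last
vertex $x_k$ belongs to only one of the triangles, and so is convex.

\section{Combinatorial Bounds}

\subsection{Reflexivity in Terms of Interior Points}

\begin{theorem}
\label{thm:main}
For every hull edge $uv$ of $S$, some polygonalization of $S$ has $uv$
as an edge and has at most $\ceil{n_I/2}$ reflex vertices. In
particular, $\rho(S)\leq\ceil{n_I/2}$.
\end{theorem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[thick,fill=gray!25] (3,1)--(0,0)--(5,0)--(6.5,2)--(4.5,2.2)--cycle;
\draw[dashed] (3,1)--(5,4.5)--(1.5,4.8)--(-1,2.5)--(0,0);
\draw[dotted,thick,->] (4.5,2.2)--(6.5,3.8) node[right] {$R$};
\foreach \x/\y in {0/0,5/0,6.5/2,5/4.5,1.5/4.8,-1/2.5,3/1,4.5/2.2,3.4/2.6,1.5/3.7,1.2/1.6}
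  \fill (\x,\y) circle (2.2pt);
\node[below left] at (0,0) {$u$};
\node[below right] at (5,0) {$v$};
\node[right] at (6.5,2) {$w$};
\node[above left] at (3,1) {$p$};
\node[above] at (4.45,2.25) {$q$};
\node at (4.6,1) {$F$};
\node at (1.6,2.7) {$\CH(S')$};
\end{tikzpicture}
\caption{The fan $F$ uses two interior points, and only $p$ can be reflex.}
\label{fig:fan}
\end{figure}

\begin{proof}
We use induction on $n_I$. If $n_I=0$, take $\CH(S)$. If $n_I=1$,
remove from $\CH(S)$ the triangle spanned by the interior point and a
hull edge other than $uv$.

Let $n_I\geq2$, with $v$ following $u$ counter-clockwise; see
Figure~\ref{fig:fan}. Let $p$ be the first interior point met as
$\ray{uv}$ turns counter-clockwise about $u$ (the nearest to $u$, in
case of a tie). Measure angles about $p$ counter-clockwise from
$\ray{pu}$. Then $v$ has angle less than $\pi$, while all interior
points other than $p$ have angle at least $\pi$. Let $R$ be the first
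ray from $p$ that contains one of these interior points, and let $q$
be the point of $S$ farthest along $R$.

The points that come before $R$ are consecutive boundary points
$u,v,\ldots,w$, possibly with $w=v$. Consecutive boundary points are
less than $\pi$ apart as seen from $p$, and $R$ comes no later than
the boundary point after $w$. Hence
\[
F=(p,u,v,\ldots,w,q)
\]
is a fan, and $p$ is its only possible reflex vertex. (Any points of
$S$ inside the segment $pq$ become vertices of angle $\pi$.) If $F$
uses all of $S$, we are done.

Otherwise, let $S'$ consist of $u$, $p$ and the unused points. The
unused points lie in the open wedge from $R$ to $\ray{pu}$, whose
opening is at most $\pi$. Therefore $up$ is a hull edge of $S'$, and
$F\cap\CH(S')=up$. The set $S'$ has at most $n_I-2$ interior points,
because $p$ is now a boundary point and another interior point, on
$R$, has been removed. By induction, $S'$ has a polygonalization with
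edge $up$ and at most $\ceil{n_I/2}-1$ reflex vertices. Glue $F$ to it
along $up$. The result is a polygonalization of $S$ with edge $uv$.
Since $u$ is a boundary point of $S$, the only possible additional
reflex vertex is~$p$.
\end{proof}

The bound cannot be improved for any value of $n_I$. The example and
the pocket-by-pocket count below are due to Arkin et
al.~\cite{afhmnss}.

\begin{lemma}
\label{lem:lower}
Whenever $h\geq\max\{n_I,3\}$, there is a set $S$ in general position
with $h$ boundary points, $n_I$ interior points, and
$\rho(S)\geq\ceil{n_I/2}$.
\end{lemma}

\begin{proof}
Take a convex $h$-gon and the midpoints of $n_I$ of its sides. For any
side $ab$, each of these midpoints, except that of $ab$, is a vertex
of the convex hull of $a$, $b$ and the midpoints. Move the midpoints
inward, into general position, by so little that this stays true. Let
$S$ consist of these points and the $h$ corners.

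The corners divide the boundary of a polygonalization $P$ into arcs.
No arc separates two other corners within $\CH(S)$, since the rest of
the boundary of $P$ connects them. Thus each arc joins the ends of a
side $ab$. An arc through $k\geq1$ interior points forms with $ab$ a
simple polygon outside $P$, its {\em pocket}. Every vertex of the
convex hull of the pocket, other than $a$ and $b$, is reflex in $P$.
There is at least one such vertex, and by construction there are at
least $k-1$. Since $\max\{1,k-1\}\geq k/2$, summing over the arcs gives
at least $n_I/2$ reflex vertices.
\end{proof}

\subsection{An Application: Reflexivity in Terms of $n$}

The proof of Theorem~\ref{thm:main} leaves something unused. In
general position, the point that follows $q$ about $p$ is a boundary
point of $S'$, and if it was an interior point of $S$, we have gained
a third point at no cost. Choosing the cut to exploit this gives a
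better bound when $h$ is small.

\begin{theorem}
\label{thm:fifths}
Let $S$ be in general position. For every hull edge $uv$, some
polygonalization of $S$ has $uv$ as an edge and has at most
$(n+n_I+2)/5$ reflex vertices.
\end{theorem}

\begin{proof}
If $n_I\leq 2h-1$, then $(n_I+1)/2\leq(n+n_I+2)/5$, and
Theorem~\ref{thm:main} applies. So assume $n_I\geq2h\geq6$, and use
induction on $n$. Call $n+n_I$ the {\em weight} of $S$.

Choose $p$ as before, and order the other points by angle about $p$,
starting with $u,v$. Let $y_1,\ldots,y_{n_I-1}$ be the interior points
in this order; their angles all exceed $\pi$. Let $h_i$ count the
boundary points other than $u,v$ that precede $y_i$. To {\em cut at}
$y_k$, where $k<n_I-1$, is to pass to the set $S'$ consisting of $u$,
$p$ and the points after $y_k$. Then $up$ is a hull edge of $S'$, and
the first point after $y_k$ is a boundary point of $S'$.

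It suffices to find, for some $t\geq0$,
\begin{itemize}
\item[(a)] a cut at some $y_k$ that lowers the weight by at least
  $5(t+1)$, and
\item[(b)] a polygonalization $F$ of $p$ and the points from $u$ to
  $y_k$ that lies in the closed sector from $\ray{pu}$ to
  $\ray{py_k}$, has edges $pu$ and $uv$, and has at most $t$ reflex
  vertices besides $p$.
\end{itemize}
Indeed, gluing $F$ along $up$ to the polygonalization of $S'$ given by
induction adds at most $t+1$ reflex vertices.

\smallskip\noindent{\bf Case 1: $h_1\geq1$ or $h_2=0$.}
Take $t=0$, cut at $y_1$, and let $F$ be the fan used in
Theorem~\ref{thm:main}. If $h_1\geq1$, then $n$ drops by at least $3$
and $n_I$ by at least $2$. If $h_2=0$, then $n$ drops by $2$, and
$n_I$ drops by at least $3$, on account of $p,y_1,y_2$.

\smallskip\noindent{\bf Case 2: $h_1=0$ and $h_2\geq1$.}
The order about $p$ begins $u,v,q,b$, where $q=y_1$ and $b$ is the
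boundary point after $v$. Let $t$ be the largest integer such that
$y_{2t+1}$ exists and $h_{2t+1}\geq t$. Then $1\leq t\leq h-2$. As
$2t+3\leq2h-1\leq n_I-1$, the point $y_{2t+3}$ exists, and maximality
gives $h_{2t+1}=h_{2t+2}=h_{2t+3}=t$. Cut at $y_{2t+1}$. Then $n$ drops
by $1+t+(2t+1)=3t+2$, and $n_I$ drops by at least $2t+3$, on account
of $p,y_1,\ldots,y_{2t+2}$. This proves~(a).

For (b), let $T$ consist of $p$ and the points from $q$ to $y_{2t+1}$.
It spans an angle less than $\pi$ at $p$. Thus $p,q,b$ are consecutive
vertices of $\CH(T)$, and only $y_2,\ldots,y_{2t}$ can be interior
points of $T$. Order $T\setminus\{q\}$ about $q$, from $b$ to $p$, and
let $r$ be the first of $y_2,\ldots,y_{2t}$ in this order. Let $B$
consist of $q$ and the points before $r$, and let $T'$ consist of $q$
and the points from $r$ on. Their convex hulls meet only in $q$.

All points of $B$ are vertices of $\CH(T)$, so $B$ is the vertex set
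of a convex polygon with edge $qb$, unless $B=\{q,b\}$. Since $r$ is a
boundary point of $T'$, that set has at most $2t-2$ interior points.
By Theorem~\ref{thm:main} it has a polygonalization with edge $pq$ and
at most $t-1$ reflex vertices.

The point $q$ lies inside the triangle $pvb$. Removing the triangle
$pqb$ from the fan $(p,u,v,b)$ therefore leaves a simple pentagon
$(p,u,v,b,q)$, which meets $\CH(T)$ exactly in $pq\cup qb$. Glue to it
the polygon on $T'$ along $pq$ and, unless $B=\{q,b\}$, the polygon on
$B$ along $qb$. The resulting polygon $F$ lies in the required sector.
As $u,v,b$ are boundary points of $S$, it has at most $t-1$ reflex
vertices besides $p$ and $q$. This proves~(b).
\end{proof}

Using $n_I\leq n-3$ in Theorem~\ref{thm:fifths}, and
$n_I=\floor{n/2}$ in Lemma~\ref{lem:lower}, we obtain the following.

\begin{corollary}
\label{cor:n}
For $n\geq6$, $\floor{n/4}\leq\rho(n)\leq\floor{(2n-1)/5}$.
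\end{corollary}

\section{Conclusion and Future Work}

The bound $\rho(S)\leq\ceil{n_I/2}$ follows from a single operation:
cutting off a fan that uses two interior points and has at most one
reflex vertex. Two questions remain.
\begin{enumerate}
\item Does $\rho(n)$ grow like $n/4$, as conjectured in~\cite{afhmnss}?
\item For which $\alpha$ and $\beta$ is
  $\rho(S)\leq\alpha n_I+\beta h+O(1)$ for all $S$ in general
  position? Theorems~\ref{thm:main} and~\ref{thm:fifths} give the pairs
  $(1/2,0)$ and $(2/5,1/5)$, and Lemma~\ref{lem:lower} shows that
  $\alpha+\beta\geq1/2$ is necessary.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{aak}
E.~Ackerman, O.~Aichholzer, and B.~Keszegh.
\newblock Improved upper bounds on the reflexivity of point sets.
\newblock {\em Comput. Geom. Theory Appl.}, 42(3):241--249, 2009.

\bibitem{afhmnss}
E.~M. Arkin, S.~P. Fekete, F.~Hurtado, J.~S.~B. Mitchell, M.~Noy,
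V.~Sacrist\'an, and S.~Sethia.
\newblock On the reflexivity of point sets.
\newblock In B.~Aronov, S.~Basu, J.~Pach, and M.~Sharir, editors,
{\em Discrete and Computational Geometry: The Goodman--Pollack
Festschrift}, pages 139--156. Springer, 2003.
\newblock Theorem numbers refer to arXiv:cs/0210003.

\end{thebibliography}

\end{document}
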